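\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqn}{\mathbb{F}_{q^n}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
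\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sHg}{\mathscr{H}_{\mathrm{geom}}}
\newcommand{\sWg}{\mathscr{W}_{\mathrm{geom}}}
\newcommand{\sWd}{\mathscr{W}_{\mathrm{geom}}^{\mathrm{der}}}
\newcommand{\pD}{{}^{p}\!\mathscr{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\LocSys}{LocSys}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Geometrization of regular principal series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected split reductive group with split maximal torus $T$.
To a regular character of $T(\Fq[[t]])$, Kamgarpour and Schedler attached a
Hecke category of perverse sheaves on a quotient of the loop group. Settling
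conjectures of Drinfeld, they showed that its simple objects are clean,
described it in terms of the dual torus, and proved that it acts exactly by
convolution. We give a short proof of these three theorems. The intertwining
theory of $p$-adic groups used in the original argument is replaced by one
identity in $\mathrm{SL}_2$ and the Bruhat decomposition. The geometry then
reduces to the cohomology of an affine space and Artin's vanishing theorem.
The proof also excludes fewer characteristics.
\end{abstract}

\maketitle
{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction: main results and method}

Under the dictionary between sheaves and functions, a Hecke algebra should
come from a monoidal category of equivariant sheaves, and its modules from
categories on which these sheaves act by convolution. For unramified
representations this is achieved by the geometric Satake equivalence.
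Kamgarpour and Schedler \cite{KS} treated the opposite extreme, the principal
series attached to a regular character with arbitrary ramification. The
purpose of this article is to prove their main theorems by more elementary
means. No result of \cite{KS}, and no theorem about types or their
intertwining, is assumed.

\subsection{Compact open subgroups: recollections}\label{ss:recall}
Put $F=\Fq((t))$, $\cO=\Fq[[t]]$ and $\fp=t\cO$. Let $p$ be the
characteristic, and fix a prime $\ell\ne p$. Let $G$ be a connected split
reductive group over $\cO$, with split maximal torus $T$, coweight lattice
$\Lambda$, roots $\Delta$ and positive roots $\Delta_+$. Throughout,
$\bmu:T(\cO)\to\Ql^\times$ is a character with open kernel which is
\emph{regular}: no nontrivial element of the Weyl group fixes it.

For $\alpha\in\Delta$, let $c_\alpha$ be the least positive integer such that
$\bmu\circ\alpha^\vee$ is trivial on $1+\fp^{c_\alpha}$, and set
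\begin{equation}\label{e:f0}
f_0(\alpha)=\lfloor c_\alpha/2\rfloor,\qquad
f_0(-\alpha)=\lceil c_\alpha/2\rceil\qquad(\alpha\in\Delta_+).
\end{equation}
Following Howe \cite{How} and Roche \cite{Roc}, one considers the group $J$
generated by $T(\cO)$ and the root subgroups $u_\alpha(\fp^{f_0(\alpha)})$.
Under the mild condition \eqref{e:H} below, which is in force throughout,
$\bmu$ extends to a character $\mu$ of $J$ that is trivial on these root
subgroups. The representation to be geometrized is $\sW=\ind_J^{G(F)}\mu$.
Its Hecke algebra $\sH$ consists of the compactly supported functions $\phi$
on $G(F)$ with $\phi(jgj')=\mu(j)\phi(g)\mu(j')$ for all $j,j'\in J$.

\subsection{Geometrization: main theorems}
Let $\bG$ be the loop group of $G$. The pair $(J,\mu)$ comes from a
proalgebraic subgroup $\bJ\subset\bG$ with a multiplicative local system
$\cM$. Let $\sWg$ be the category of perverse sheaves on $\bG$ which
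transform by $\cM$ under right multiplication by $\bJ$. Let $\sHg$ be the
category of those which do so on both sides. Convolution with compact support
is written $\star$. The precise definitions are recalled in
\S\ref{ss:categories} and \S\ref{ss:conv}.

\subsubsection{Statements}
The following are the three main theorems of \cite[\S1.3.1]{KS}.

\begin{theorem}\label{t:1}
Every simple object of $\sHg$ is clean, that is, it is the extension by zero
of a shifted local system on a locally closed subvariety.
\end{theorem}

\begin{theorem}\label{t:2}
Convolution preserves $\sHg$. As a monoidal abelian category, $\sHg$ is
equivalent to $\Rep\hat T\boxtimes\LocSys(\Spec\Fq)$, where $\hat T$ is the
dual torus.
\end{theorem}

\begin{theorem}\label{t:3}
If $\cF\in\sWg$ and $\cG\in\sHg$, then $\cF\star\cG\in\sWg$. This makes
$\sWg$ a module category over $\sHg$, and the action is exact in each
variable.
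\end{theorem}

\subsubsection{Outline of the proof}
There are three steps.
\begin{enumerate}
\item[(I)] An identity in $\mathrm{SL}_2$ shows that a nonzero element of
$\sH$ stays nonzero when it is averaged over larger and larger unipotent
subgroups. By the Bruhat decomposition, it follows that $\sH$ is supported on
the double cosets $Jt^\lambda J$, $\lambda\in\Lambda$
(\S\ref{s:hecke}). Traces of Frobenius transfer this statement to sheaves
(\S\ref{ss:irrelevant}).
\item[(II)] Each of these double cosets carries a standard sheaf
$j_!^\lambda$. The stalk of $j_!^\lambda\star j_!^\nu$ at $t^\kappa$ is the
cohomology of a variety that is either empty or an affine space. This gives
$j_!^\lambda\star j_!^\nu\cong j_!^{\lambda+\nu}$ for all $\lambda,\nu$ at
once (\S\ref{ss:product}).
\item[(III)] Hence $-\star j_!^\lambda$ and $-\star j_!^{-\lambda}$ are
mutually inverse. Both are left exact by Artin's theorem, so both are exact.
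An exact equivalence preserves simple objects, so $j_!^\lambda$ is simple,
and this is cleanness (\S\ref{ss:exact}).
\end{enumerate}

For comparison, the counterpart of (I) in \cite[\S A.2]{KS} is a refinement
of Roche's intertwining theorem to identity components of stabilizers. It is
proved by induction on the semisimple rank, using a theorem of Adler and Roche
and results of Adler and of Yu. The counterpart of (II) is proved in three
stages and uses a semismallness estimate \cite[\S\S2.4, A.4]{KS}. Cleanness is
then deduced from a computation of Ext groups, and exactness from a comparison
of convolution with and without compact support \cite[\S\S5.3--5.6, A.5,
A.6]{KS}. None of these tools is needed here. We use the Iwahori decomposition
(Lemma \ref{l:BT}), which is already required to define $\mu$, and the general
facts collected in Appendix \ref{s:recollections}.

\begin{remark}\label{r:credit1}
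The sheaves $j_!^\lambda$, their normalization, and the use of Artin's theorem
are taken from \cite{KS}. So is the plan of basing everything on the product
formula, which is credited there to Gaitsgory. Lemma \ref{l:coset} is a
variant of a computation in \cite[\S2.3]{KS}. Exactness arguments like the one
in (III) are familiar on affine flag varieties \cite{AB}. For tamely ramified
characters, clean invertible sheaves belong to the theory of monodromic Hecke
categories \cite{LY,Li,DLYZ}. The possibility that a $3$-cocycle appears in
the convolution of such sheaves is discussed by Lusztig and Yun \cite{LY}; in
our situation it is ruled out in \S\ref{ss:monoidal}.
\end{remark}

\begin{remark}\label{r:credit2}
Theorem \ref{t:support} is due to Roche \cite[Theorem 4.15]{Roc}, under
stronger hypotheses on $p$. Proposition \ref{p:average} is essentially the
statement that $(J,\mu)$ is a cover in the sense of Bushnell and Kutzko
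\cite{BK}, in Blondel's formulation \cite{Blo}. Proving such a statement by
changing the compact subgroup in small steps is an established technique; see
\cite{MP,Blo,Dat} and especially Kim and Yu \cite{KY}, who move a point along
a line in an apartment. Ricci \cite[\S3]{Ric} uses a reduction to rank one for
principal series of quasi-split groups, and wall-crossing identities such as
\eqref{e:cross} are studied in \cite[\S3.5]{AFMO}. Our use of the Bruhat
decomposition is an elementary substitute for the geometric lemma of
\cite{BZ}. Nie \cite[Proposition 5.2]{Nie} has recently obtained a support
theorem for very general types, without conditions on $p$, by a different
argument in the building.
\end{remark}

\subsection{Restrictions on the field and the group}\label{ss:restrictions}
Put $r_\alpha=c_\alpha-1$. Our only assumption is
\begin{equation}\label{e:H}
r_{\alpha+\beta}\le r_\alpha+r_\beta\qquad
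\text{whenever }\alpha,\beta,\alpha+\beta\in\Delta .
\end{equation}
It is obvious when $J$ is the Iwahori subgroup, since then every $r_\alpha$ is
zero. It holds for every $\bmu$ provided that $p\neq2$ if $\Delta$ has a
factor of type $B_n$, $C_n$ or $F_4$, and $p\ne3$ if it has a factor of type
$G_2$; see \S\ref{ss:conductors}. This includes all the cases allowed in
\cite[\S3.1.2]{KS}, and there is no condition at all in types $A$, $D$ and
$E$.

Like the main theorems of \cite{KS}, ours are stated over $\Fq$. They remain
true after base change to any algebraically closed extension of $\Fq$
(\S\ref{ss:closed}). We do not discuss the further variants mentioned in the
remarks of \cite[\S4.2]{KS}, where $\cM$ does not come from a finite field or
the coefficients are not $\Ql$.

\section{A chain of compact open subgroups}\label{s:groups}

\subsection{Conventions}
We write $t^\lambda=\lambda(t)$ for $\lambda\in\Lambda$. The parametrizations
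$u_{\pm\alpha}$ of the root subgroups are those given by a homomorphism
$\mathrm{SL}_2\to G$ over $\cO$ which restricts to $\alpha^\vee$ on the
diagonal torus. Multiplication of $2\times2$ matrices gives
\begin{equation}\label{e:SL2}
u_\alpha(x)\,u_{-\alpha}(y)=u_{-\alpha}(y/s)\,\alpha^\vee(s)\,u_\alpha(x/s)
\qquad\text{if } s:=1+xy\neq0 .
\end{equation}
A system of positive roots $\Sigma\subset\Delta$ determines a Borel subgroup
$B=TU$ and an opposite unipotent subgroup $U^-$. We take $\Sigma=\Delta_+$
unless another choice is announced.

\subsection{Iwahori decompositions}
Call $f:\Delta\to\ZZ$ \emph{admissible} if $f(\alpha)+f(-\alpha)=c_\alpha$
for all $\alpha$, and $f(\alpha+\beta)\le f(\alpha)+f(\beta)$ whenever
$\alpha,\beta,\alpha+\beta\in\Delta$. Let $K_f$ be the group generated by the
$u_\alpha(\fp^{f(\alpha)})$. It is normalized by $T(\cO)$, and we put
$J_f=T(\cO)K_f$. We quote the following basic fact of Bruhat--Tits theory
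\cite[6.4.9]{BT}, in the form given in \cite[Lemma 3.2]{Roc}.

\begin{lemma}\label{l:BT}
Let $f$ be admissible and let $\Sigma$ be any positive system. The sets
$J_f^\pm=\prod_{\alpha\in\pm\Sigma}u_\alpha(\fp^{f(\alpha)})$ are groups and
do not depend on the order of the factors. Moreover $K_f=J_f^+T_fJ_f^-$, where
$T_f=\prod_{\alpha\in\Delta}\alpha^\vee(1+\fp^{c_\alpha})$.
\end{lemma}

Thus $J_f=J_f^+T(\cO)J_f^-=J_f^-T(\cO)J_f^+$ is compact and open, and
$J_f/K_f=T(\cO)/T_f$. Since $\bmu$ is trivial on $T_f$, it extends to a
character $\mu_f$ of $J_f$ that is trivial on $K_f$.

\begin{lemma}\label{l:chain}
Suppose that $\Delta\ne\emptyset$. The function $f_0$ of \eqref{e:f0} is the
first term of a sequence $f_0,f_1,f_2,\dots$ of admissible functions such
that:
\begin{enumerate}
\item[(i)] $f_i$ is obtained from $f_{i-1}$ by subtracting $1$ at one root
$\alpha_i\in\Delta_+$ and adding $1$ at $-\alpha_i$;
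\item[(ii)] each positive root occurs infinitely often among the $\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi\in\Lambda\otimes\mathbb R$ on which the values of the simple roots
are positive and linearly independent over $\mathbb Q$. For real $z>0$ put
\[
g_z(\alpha)=\lceil r_\alpha/2-z\,\alpha(\xi)\rceil\qquad(\alpha\in\Delta).
\]
By \eqref{e:H}, $g_z(\alpha+\beta)\le g_z(\alpha)+g_z(\beta)$. Call $z$
\emph{critical} for $\alpha\in\Delta_+$ if
$r_\alpha/2-z\,\alpha(\xi)\in\ZZ$. If it is not, then $g_z(\alpha)$ and
$g_z(-\alpha)$ are the ceilings of two non-integers with sum $r_\alpha$, so
their sum is $c_\alpha$. The critical values for $\alpha$ form an infinite
arithmetic progression. The progressions for distinct positive roots
$\alpha,\beta$ are disjoint, because $\alpha(\xi)/\beta(\xi)$ is irrational.
For small $z$ we have $g_z=f_0$. Now let $f_i$ be the value of $g_z$ just
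after the $i$th critical value.
\end{proof}

In particular, $(J,\mu)=(J_{f_0},\mu_{f_0})$. We write $J^\pm=J_{f_0}^\pm$.

\subsection{Relevant double cosets}
As in \cite{KS}, the double cosets $Jt^\lambda J$ are called \emph{relevant}.

\begin{lemma}\label{l:coset}
Let $\Sigma$ be any positive system. Suppose that $j,j'\in J$ and that
$g=jt^\lambda j'$ lies in $t^\kappa U(F)$. Then $\kappa=\lambda$,
$g\in J^+t^\lambda J^+$, and $\mu(jj')=1$.
\end{lemma}

\begin{proof}
Write $j=uhv$ and $j'=v'h'u'$ with $u,u'\in J^+$, $h,h'\in T(\cO)$ and
$v,v'\in J^-$. The element $vt^\lambda v'$ lies in both $B(F)$ and
$t^\lambda U^-(F)$, so it equals $t^\lambda$. Thus $g=u\,hh't^\lambda\,u'$.
Projecting to $T(F)$ gives $t^\kappa=hh't^\lambda$, whence $\kappa=\lambda$
and $hh'=1$.
\end{proof}

Taking $g=t^\kappa$, we see that the relevant double cosets are distinct. We
also see that $\delta_\lambda(jt^\lambda j')=\mu(jj')$ is a well-defined
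function on $Jt^\lambda J$. Extended by zero, it is an element
$\delta_\lambda\in\sH$.

\section{The Hecke algebra via averaging}\label{s:hecke}

\subsection{Averaging over unipotent subgroups}
Assume that $\Delta\ne\emptyset$ and put $U_i=J_{f_i}^+$. By Lemma
\ref{l:chain}, the groups $U_0\subset U_1\subset\cdots$ are compact open
subgroups of $U(F)$ with union $U(F)$. They are normalized by $T(\cO)$. Haar
measures on compact groups will have total mass one.

\begin{proposition}\label{p:average}
Let $v$ be a nonzero vector in a smooth representation of $G(F)$ such that
$jv=\mu(j)v$ for all $j\in J$. Then $v_i:=\int_{U_i}uv\,du$ is nonzero for
every $i$.
\end{proposition}

\begin{proof}
Let $e_i$ be the projector onto the $\mu_{f_i}$-eigenspace of $J_{f_i}$. We
have $J_{f_i}=U_i\cdot T(\cO)J_{f_i}^-$ and $J_{f_i}^-\subset J^-$, so
$v_i=e_iv$. As $v_0=v$, it suffices to prove
\begin{equation}\label{e:cross}
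e_{i-1}v_i=q^{-1}v_{i-1}\qquad(i\geq1).
\end{equation}
Put $\alpha=\alpha_i$, $n=f_i(\alpha)$ and
$w(x)=e_{i-1}u_\alpha(x)v_{i-1}$. The cosets in $U_i/U_{i-1}$ are represented
by the $u_\alpha(x)$ with $x\in\fp^n/\fp^{n+1}$. Hence
\[
e_{i-1}v_i=q^{-1}\sum_{x\in\fp^n/\fp^{n+1}}w(x),\qquad w(0)=v_{i-1}.
\]

Choose $s\in\cO^\times$ with $s-1\in\fp^{r_\alpha}$ and
$\bmu(\alpha^\vee(s))\neq1$. For $r_\alpha>0$ this is possible by the
definition of $c_\alpha$. For $r_\alpha=0$ it is possible by regularity, since
otherwise the reflection $h\mapsto h\,\alpha^\vee(\alpha(h))^{-1}$ would fix
$\bmu$. Given $x$ of valuation $n$, put $y=(s-1)/x$. Then $y$ and $y/s$ have
valuation at least $r_\alpha-n=f_{i-1}(-\alpha)$. So $u_{-\alpha}(y)$ fixes
$v_{i-1}$, and $e_{i-1}u_{-\alpha}(y/s)=e_{i-1}$. Now \eqref{e:SL2} gives
\[
w(x)=\bmu(\alpha^\vee(s))\,w(x/s).
\]
Division by $s$ permutes the nonzero classes in $\fp^n/\fp^{n+1}$. The sum of
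$w$ over these classes is therefore zero, which proves \eqref{e:cross}.
\end{proof}

\subsection{The support of the Hecke algebra}

\begin{theorem}\label{t:support}
The functions $\delta_\lambda$, $\lambda\in\Lambda$, span $\sH$.
\end{theorem}

\begin{proof}
This is clear if $G=T$, so assume that $\Delta\ne\emptyset$. For $\phi\in\sH$
and $b\in B(F)$, put $S\phi(b)=\int_{U(F)}\phi(bu)\,du$. The function $S\phi$
is determined by its values at the $t^\kappa$, and almost all of these vanish.
By Lemma \ref{l:coset}, $S\delta_\lambda(t^\kappa)$ is nonzero exactly when
$\kappa=\lambda$. After subtracting from $\phi$ a linear combination of the
$\delta_\lambda$, we may therefore assume that $S\phi=0$. We show that then
$\phi=0$.

Suppose not. Put
\[
\phi_i(g)=\int_{U_i}\int_{U_i}\phi(u'gu)\,du\,du',
\]
and let $C_i$ be the compact set where $\phi_i\ne0$. Apply Proposition
\ref{p:average} to right translation, and then to left translation with
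$\bmu^{-1}$ in place of $\bmu$ (the groups $U_i$ are the same). It shows that
$C_i\ne\emptyset$. Moreover,
\[
C_i=U_iC_iU_i\subset U_iC_{i-1}U_i .
\]
So a point of $C_i\cap\dots\cap C_k$ can be moved into $C_{i-1}$ by
$U_i\times U_i$ without leaving that intersection. By descending induction on
$i$, every $C_0\cap\dots\cap C_k$ is nonempty. By compactness, some $g$ lies
in all the $C_i$.

By the Bruhat decomposition, $g\in U(F)\,n\,U(F)$ for some $n\in N_G(T)(F)$.
Then $\phi_i(n)\ne0$ for all large $i$. Since $T(\cO)$ normalizes $U_i$,
\[
\bmu(h)\phi_i(n)=\phi_i(hn)=\phi_i(n)\bmu(n^{-1}hn)\qquad(h\in T(\cO)).
\]
Regularity forces $n\in T(F)$.

On the other hand, for large $i$ the group $U_i$ contains the compact set
$U(F)\cap C_0^{-1}C_0$. Then $\int_{U_i}\phi(bu)\,du=0$ for every $b\in B(F)$.
Indeed, this is obvious if $bU_i$ does not meet $C_0$. If it does, we may
assume that $b\in C_0$, and the integral is a multiple of $S\phi(b)=0$. Hence
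$\phi_i$ vanishes on $B(F)$, contradicting $\phi_i(n)\neq0$.
\end{proof}

\section{From functions to sheaves}\label{s:geom}

\subsection{The categories}\label{ss:categories}
We recall the definitions of \cite[\S4.2]{KS}. The Iwahori decomposition
defines proalgebraic subgroups $\bJ^\pm\subset\bJ$ of $\bG$. Fix $c\geq1$ such
that $\bmu$ factors through $T(\cO/\fp^c)$, and let $A$ be the quotient of
$T(\cO/\fp^c)$ by the image of $T_{f_0}$. The map $J\to A$ is the map on
$\Fq$-points of a surjection $j\mapsto\bar j$ from $\bJ$ to a connected
commutative affine algebraic group $\bA$. Its kernel $\bJ'$ is connected and
contains $\bJ^\pm$; see \S\ref{ss:A}. Let $\cM_0$ be the multiplicative local
system on $\bA$ attached to the character of $A$ induced by $\bmu$
(\S\ref{ss:lang}), and let $\cM$ be its pullback to $\bJ$.

Put $\bX=\bG/\bJ'$. It is an increasing union of closed subschemes $\bX_i$ of
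finite type, obtained as preimages of closed subschemes of the affine
Grassmannian. Each $\bX_i$ is stable under $\bA$ on the right and under $\bJ$
on the left. The action of $\bJ$ on $\bX_i$ factors through a
finite-dimensional quotient, by which we tacitly replace $\bJ$. All complexes
are bounded and constructible, with coefficients in $\Ql$, and are supported
on some $\bX_i$.

The category $\sWg$ is the full subcategory of perverse sheaves $\cF$ on $\bX$
whose pullback under $(x,a)\mapsto xa$ is isomorphic to $\cF\boxtimes\cM_0$.
Call a complex $\cK$ \emph{biequivariant} if its pullback under
$(j,x,a)\mapsto jxa$ is isomorphic to $\cM\boxtimes\cK\boxtimes\cM_0$. Then
$\sHg\subset\sWg$ is the full subcategory of biequivariant perverse sheaves.

\subsection{Relevant orbits}
We also write $t^\lambda$ for the point $t^\lambda\bJ'$ of $\bX$. Put
\[
\bJ^\lambda=\bJ\,t^\lambda\bA\subset\bX,\qquad
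\bS^\lambda=\bJ't^\lambda\subset\bX,\qquad
d(\lambda)=\sum_{\alpha\in\Delta_+}|\alpha(\lambda)| .
\]
The $\bJ^\lambda$ are the \emph{relevant orbits}. Each $\bX_i$ contains only
finitely many of them, because $\bX_i(\Fq)$ is finite. Given a positive system
$\Sigma$, put
\[
\bN_\lambda=t^\lambda\bJ^+t^{-\lambda},\qquad
m_\Sigma(\lambda)=\sum_{\alpha\in\Sigma}\max\{\alpha(\lambda),0\},
\]
and write $m=m_{\Delta_+}$. The group $\bN_\lambda$ is the stabilizer of
$t^\lambda\in\bX$ in the loop group of $U$. Its factor at $\alpha\in\Sigma$ is
$u_\alpha(\fp^{f_0(\alpha)+\alpha(\lambda)})$.

\begin{lemma}\label{l:orbit}
Let $\lambda\in\Lambda$, and choose $\Sigma$ so that $\lambda$ is dominant.
\begin{enumerate}
\item[(i)] We have $\bS^\lambda=\bJ^+t^\lambda\cong\mathbb A^{d(\lambda)}$ and
$\bJ^\lambda\cong\bS^\lambda\times\bA$. The second projection is given by
$\tau_\lambda(jt^\lambda a)=\bar ja$.
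\item[(ii)] The local system $\tau_\lambda^*\cM_0$ is biequivariant. Every
biequivariant complex $\cK$ on $\bJ^\lambda$ is isomorphic to
$\tau_\lambda^*\cM_0\otimes\cK_{t^\lambda}$, where the stalk is regarded as a
complex on $\Spec\Fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $j=uhv$ be the Iwahori decomposition of a point of $\bJ$. Since
$t^{-\lambda}\bJ^-t^\lambda\subset\bJ^-$, we have
$jt^\lambda a=ut^\lambda\bar ja$ in $\bX$. So $\bS^\lambda=\bJ^+t^\lambda$,
and $\bJ^+\times\bA$ acts transitively on $\bJ^\lambda$. The stabilizer of
$t^\lambda$ is $\bN_\lambda\times1$, because $\bJ$ meets the loop group of $U$
in $\bJ^+\subset\bJ'$. Finally, $\bJ^+/\bN_\lambda$ is an affine space of
dimension $d(\lambda)$ (\S\ref{ss:unipotent}).

(ii) The first assertion follows from the formula for $\tau_\lambda$. For the
second, choose a section $\sigma$ of $\bJ^+\to\bS^\lambda$
(\S\ref{ss:unipotent}). Then pull back the equivariance isomorphism of $\cK$
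along $(x,a)\mapsto(\sigma(x),t^\lambda,a)$, and note that $\cM$ is trivial on
$\bJ^+$.
\end{proof}

Put $\cF_\lambda=\tau_\lambda^*\cM_0[d(\lambda)+\dim\bA](m(\lambda))$, where
the parentheses denote a Tate twist. Let $j_!^\lambda$ and $j_*^\lambda$ be
its derived $!$- and $*$-extensions to $\bX$. Since $\bJ^\lambda$ is affine,
both are perverse (\S\ref{ss:artin}). By base change they belong to $\sHg$.

\subsection{Stalks at irrelevant points}\label{ss:irrelevant}

\begin{proposition}\label{p:irrelevant}
A biequivariant complex on $\bX$ has zero stalks outside the relevant orbits.
\end{proposition}

\begin{proof}
The cohomology sheaves of a biequivariant complex are biequivariant, so it is
enough to treat a constructible sheaf $\cG$. By constructibility, it is enough
to consider closed points.

Let $N:T(\Fqn[[t]])\to T(\cO)$ be the norm. In an unramified extension, the
norm is surjective on the units and on each of their congruence subgroups.
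Hence $\bmu\circ N$ is regular and has the same numbers $c_\alpha$ as $\bmu$.
Its compact open subgroup is $\bJ(\Fqn)$, and its extension to that subgroup
is the trace function of $\cM$ (\S\ref{ss:lang}). By Lang's theorem,
$\bX(\Fqn)=\bG(\Fqn)/\bJ'(\Fqn)$. So the trace function of $\cG$ on
$\bX(\Fqn)$ belongs to the Hecke algebra of $\bmu\circ N$. By Theorem
\ref{t:support}, it vanishes outside the relevant orbits.

This holds for every $n$. Therefore, at a closed point outside the relevant
orbits, all positive powers of Frobenius have trace zero on the stalk of
$\cG$. Frobenius is then both nilpotent and invertible, so the stalk is zero.
\end{proof}

\section{Convolution and proofs of the main results}\label{s:conv}

\subsection{Definition of convolution}\label{ss:conv}
Let $\sWd$ be the twisted $\bA$-equivariant derived category of $\bX$, with
perverse heart $\sWg$ (\S\ref{ss:twisted}). Let
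$\pi:\bG\times_{\bJ}\bX\to\bX$ be the action map. For $\cF\in\sWd$ and
$\cG\in\sHg$, the two twists in $\cF\boxtimes\cG[-\dim\bA]$ cancel. This
complex therefore descends to a complex $\cF\,\tilde\boxtimes\,\cG$ on
$\bG\times_{\bJ}\bX$, which is perverse if $\cF$ is. One defines
\[
\cF\star\cG=\pi_!(\cF\,\tilde\boxtimes\,\cG)\in\sWd .
\]
As usual, base change shows that $\cF\star\cG$ is biequivariant if $\cF$ is,
and that $j_!^0$ is a unit. It also supplies associativity isomorphisms
satisfying the pentagon axiom. We will use these only when the product of the
factors from $\sHg$ is already known to be perverse.

Convolution with $j_!^\nu$ has a simple description. By Lemma \ref{l:orbit},
$\bJ^\nu=\bJ\times_{\bJ'}\bS^\nu$, and $\tau_\nu^*\cM_0$ is trivial on
$\bS^\nu$. Thus $\bG\times_{\bJ}\bJ^\nu=\bG\times_{\bJ'}\bS^\nu$ is identified
with
\[
\bZ^\nu=\{(g\bJ',h\bJ')\in\bX\times\bX: g^{-1}h\in\bJ't^\nu\bJ'\},
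\]
and
\begin{equation}\label{e:pullpush}
\cF\star j_!^\nu\cong\pr_{2!}\pr_1^*\cF\,[d(\nu)](m(\nu)).
\end{equation}
Exchanging the factors identifies $\bZ^\nu$ with $\bZ^{-\nu}$. So $\pr_1$ and
$\pr_2$ are fibre bundles with fibres $g\bS^\nu$ and $h\bS^{-\nu}$,
respectively. In particular, both are affine and smooth of relative dimension
$d(\nu)$.

\subsection{The product formula}\label{ss:product}

\begin{proposition}\label{p:product}
We have $j_!^\lambda\star j_!^\nu\cong j_!^{\lambda+\nu}$ for any two
coweights $\lambda$ and $\nu$.
\end{proposition}

\begin{proof}
The left side is biequivariant. By Proposition \ref{p:irrelevant} and Lemma
\ref{l:orbit}(ii), it suffices to show that the two sides have isomorphic
stalks at each $t^\kappa$. By \eqref{e:pullpush},
\begin{equation}\label{e:stalk}
(j_!^\lambda\star j_!^\nu)_{t^\kappa}
=R\Gamma_c(\bY,\cF_\lambda)[d(\nu)](m(\nu)),\qquad
\bY:=t^\kappa\bS^{-\nu}\cap\bJ^\lambda ,
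\end{equation}
where $R\Gamma_c$ is the $!$-pushforward to $\Spec\Fq$. Only the reduced
structure of $\bY$ matters, so we may determine $\bY$ on points over finite
fields.

Choose $\Sigma$ so that $-\nu$ is dominant. By Lemma \ref{l:orbit}(i),
$t^\kappa\bS^{-\nu}=\bN_\kappa t^{\kappa-\nu}$. By Lemma \ref{l:coset}, $\bY$
is empty unless $\kappa=\lambda+\nu$, and in that case
$\bY=\bN_\kappa t^\lambda\cap\bN_0t^\lambda$. The stabilizer $\bN_\lambda$ of
$t^\lambda$ is contained in $\bN_\kappa$, because $-\nu$ is dominant. Hence
$\bY$ is a single orbit:
\[
\bY=(\bN_\kappa\cap\bN_0)\,t^\lambda
\cong(\bN_\kappa\cap\bN_0)/(\bN_\lambda\cap\bN_0).
\]
This is an affine space contained in $\bS^\lambda$, so $\cF_\lambda$ is
constant on it. Since $m_\Sigma(\nu)=0$, its dimension is
\[
e=m_\Sigma(\lambda)+m_\Sigma(\nu)-m_\Sigma(\lambda+\nu).
\]
The functions $m_\Sigma$, $m$ and $d/2$ differ by linear functions, so any of
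them can be used in this formula. As
$R\Gamma_c(\mathbb A^e,\Ql)=\Ql[-2e](-e)$, the stalk \eqref{e:stalk} equals
\[
\Ql[d(\lambda)+d(\nu)-2e+\dim\bA]\bigl(m(\lambda)+m(\nu)-e\bigr)
=\Ql[d(\lambda+\nu)+\dim\bA]\bigl(m(\lambda+\nu)\bigr).
\]
This is the stalk of $j_!^{\lambda+\nu}$ at $t^{\lambda+\nu}$.
\end{proof}

\subsection{Exactness and cleanness}\label{ss:exact}

\begin{corollary}\label{c:exact}
The functor $\Phi_\nu=-\star j_!^\nu$ is a t-exact autoequivalence of $\sWd$.
\end{corollary}

\begin{proof}
By Proposition \ref{p:product} and associativity, $\Phi_{-\nu}$ is inverse to
$\Phi_\nu$. In \eqref{e:pullpush}, the functor $\pr_1^*[d(\nu)]$ is t-exact,
and $\pr_{2!}$ preserves $\pD^{\ge0}$ by Artin's theorem (\S\ref{ss:artin}).
Thus $\Phi_\nu$ and $\Phi_{-\nu}$ preserve $\pD^{\geq0}$. If
$\cF\in\pD^{\le0}$, then
$\Hom(\Phi_\nu\cF,\cG)=\Hom(\cF,\Phi_{-\nu}\cG)=0$ for all
$\cG\in\pD^{\ge1}$. Hence $\Phi_\nu\cF\in\pD^{\le0}$.
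\end{proof}

\begin{corollary}\label{c:clean}
The canonical map $j_!^\lambda\to j_*^\lambda$ is an isomorphism.
\end{corollary}

\begin{proof}
The orbit $\bJ^0=\bJ/\bJ'$ is closed, so $j_!^0$ is simple. By Corollary
\ref{c:exact}, $j_!^\lambda\cong\Phi_\lambda(j_!^0)$ is a simple object of
$\sWg$. The canonical map is nonzero, so it is injective. Up to a Tate twist,
its Verdier dual is the corresponding map for the regular character
$\bmu^{-1}$, which is injective for the same reason. So the canonical map is
also surjective.
\end{proof}

\subsection{Proof of Theorems \ref{t:1} and \ref{t:3}}
The category $\Rep\hat T\boxtimes\LocSys(\Spec\Fq)$ consists of families
$(\cL_\lambda)_{\lambda\in\Lambda}$ of local systems on $\Spec\Fq$, almost all
zero, with the graded tensor product. Define a functor from it to $\sHg$ by
\[
\Psi\bigl((\cL_\lambda)_\lambda\bigr)
=\bigoplus_\lambda j_!^\lambda\otimes\cL_\lambda .
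\]

\begin{proposition}\label{p:abelian}
The functor $\Psi$ is an equivalence of abelian categories.
\end{proposition}

\begin{proof}
By Corollary \ref{c:clean} and adjunction, morphisms
$j_!^\lambda\otimes\cL\to j_!^\nu\otimes\cL'$ can be computed after
restriction to $\bJ^\nu$. They vanish if $\lambda\neq\nu$. If $\lambda=\nu$,
they form the space $\Hom(\cL,\cL')$, since $\bJ^\nu$ is geometrically
connected. So $\Psi$ is fully faithful.

Let $\cG\in\sHg$ be nonzero. By Proposition \ref{p:irrelevant}, the locus
where its stalks are nonzero is a finite union of relevant orbits. Let
$\iota:\bJ^\lambda\to\bX$ be the inclusion of one of maximal dimension. This
orbit is open in the support of $\cG$, so $\iota^!\cG=\iota^*\cG$ is perverse.
By Lemma \ref{l:orbit}(ii), it has the form $\cF_\lambda\otimes\cL$. By
Corollary \ref{c:clean}, the composite of the adjunction maps
\[
j_!^\lambda\otimes\cL\longrightarrow\cG\longrightarrow j_*^\lambda\otimes\cL
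\]
is an isomorphism. Thus $j_!^\lambda\otimes\cL$ is a direct summand of $\cG$,
and the complementary summand has nonzero stalks on fewer orbits. By
induction, $\cG$ is in the essential image of $\Psi$.
\end{proof}

The simple objects of $\sHg$ are therefore the $j_!^\lambda\otimes\cL$ with
$\cL$ irreducible, and by Corollary \ref{c:clean} these coincide with the
intermediate extensions of $\cF_\lambda\otimes\cL$. This proves Theorem
\ref{t:1}. Next, for $\cF\in\sWg$,
\[
\cF\star\Psi\bigl((\cL_\lambda)_\lambda\bigr)
=\bigoplus_\lambda\Phi_\lambda(\cF)\otimes\cL_\lambda .
\]
By Corollary \ref{c:exact}, this is perverse and is exact in both variables.
In particular, $\sHg$ is stable under convolution. With the constraints of
\S\ref{ss:conv}, it is a monoidal category acting on $\sWg$. This proves
Theorem \ref{t:3} and the first assertion of Theorem \ref{t:2}. \qed

\subsection{Proof of Theorem \ref{t:2}: the monoidal structure}
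\label{ss:monoidal}
The functor $\Psi$ preserves the unit. To make it monoidal, we must choose the
isomorphisms
$\theta_{\lambda,\nu}:j_!^\lambda\star j_!^\nu\to j_!^{\lambda+\nu}$
compatibly with associativity. For any choice, the two resulting isomorphisms
$j_!^\lambda\star j_!^\nu\star j_!^\kappa\to j_!^{\lambda+\nu+\kappa}$ differ
by a scalar $\omega(\lambda,\nu,\kappa)$. By the pentagon axiom, $\omega$ is a
$3$-cocycle, and rescaling $\theta$ changes it by an arbitrary coboundary. So
we must show that its class in $H^3(\Lambda,\Ql^\times)$ is trivial.

Let $\Lambda_-$ be the monoid of antidominant coweights. For
$\lambda,\nu\in\Lambda_-$, the variety $\bY$ which computes the stalk at
$t^{\lambda+\nu}$ in \eqref{e:stalk} is the single point $t^\lambda$, since
$e=0$. We may therefore normalize $\theta_{\lambda,\nu}$ so that on this stalk
it is the restriction to the point $(t^\lambda,t^\nu)$ of the fibre of $\pi$.
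Here we use the canonical trivialization of $\cM_0$ at $1$. For
$\lambda,\nu,\kappa\in\Lambda_-$, both isomorphisms above are then given on
the stalk at $t^{\lambda+\nu+\kappa}$ by restriction to the point
$(t^\lambda,t^\nu,t^\kappa)$. Hence $\omega=1$ on $\Lambda_-^3$.

Finally, restriction from the cohomology of $\Lambda$ to that of $\Lambda_-$
is an isomorphism (cf.\ \cite[Ch.~X, \S4]{CE}). Indeed, $\ZZ[\Lambda]$ is a
localization of $\ZZ[\Lambda_-]$, so tensoring with it turns the bar
resolution of $\ZZ$ over $\ZZ[\Lambda_-]$ into a free resolution of $\ZZ$ over
$\ZZ[\Lambda]$. Thus the class of $\omega$ is trivial. \qed

\begin{remark}
The agreement of the two convolutions \cite[\S5.5]{KS}, which we did not use,
follows at once. Convolution without compact support with $j_*^\nu$ is the
functor $\pr_{2*}\pr_1^*[d(\nu)](m(\nu))$. Since $\pr_1$ is smooth and
$m(\nu)+m(-\nu)=d(\nu)$, this functor is right adjoint to $\Phi_{-\nu}$. It is
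therefore isomorphic to $\Phi_\nu$.
\end{remark}

\appendix

\section{Postponed verifications}

\subsection{The inequality \eqref{e:H}}\label{ss:conductors}
This is the argument of \cite[Lemma 3.4]{Roc}. The roots $\alpha$, $\beta$ and
$\gamma=\alpha+\beta$ lie in one irreducible factor of $\Delta$. Give the
short roots of this factor length $1$. Under the conditions on $p$ in
\S\ref{ss:restrictions}, all squared lengths are then integers prime to $p$.
We have $|\gamma|^2\gamma^\vee=|\alpha|^2\alpha^\vee+|\beta|^2\beta^\vee$. So
the $|\gamma|^2$th power of $\bmu\circ\gamma^\vee$ is trivial on
$1+\fp^{\max\{c_\alpha,c_\beta\}}$. As this is a pro-$p$ group,
$\bmu\circ\gamma^\vee$ is itself trivial on it. Hence
$r_\gamma\le\max\{r_\alpha,r_\beta\}\le r_\alpha+r_\beta$.

\subsection{The group $\bA$}\label{ss:A}
Regard the product of the coroots
\[
\rho:\prod_{\alpha\in\Delta}(1+\fp^{c_\alpha})/(1+\fp^c)\longrightarrow
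T(\cO/\fp^c)
\]
as a homomorphism of connected algebraic groups over $\Fq$, and let $\bA$ be
its cokernel. If $x(t)$ is a geometric point of $\ker\rho$, then
$z\mapsto x(zt)$ is a morphism $\mathbb A^1\to\ker\rho$ joining $1$ to $x$. So
both the kernel and the image of $\rho$ are connected, and Lang's theorem
gives $\bA(\Fq)=A$. Projection to the middle factor of the Iwahori
decomposition defines a morphism $\bJ\to\bA$. It is a homomorphism, by Lemma
\ref{l:BT} applied over every $\Fqn$. Its kernel is the product of $\bJ^+$,
the preimage of $\operatorname{im}\rho$ in the middle factor, and $\bJ^-$.
Each of these is connected.

\subsection{Algebraically closed ground fields}\label{ss:closed}
This subsection is not used elsewhere. Extend scalars to an algebraically
closed field $k\supset\Fq$. All the arguments of \S\S\ref{s:geom}--\ref{s:conv}
apply unchanged, except for the proof of Proposition \ref{p:irrelevant}. We
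deduce that proposition over $k$ from the case of finite fields.

Let $\bJ\times\bA$ act by $(j,a)x=jxa^{-1}$. Let $E\subset\bX_i$ be the locus
of points $x$ such that $\cM\boxtimes\cM_0^{-1}$ is geometrically trivial on
the identity component of the stabilizer of $x$. A biequivariant sheaf over
$k$ has zero stalks outside $E$, as one sees by restricting the equivariance
isomorphism to stabilizers. By the last assertion of \S\ref{ss:lang}, $E$ is
the locus where $\cM\boxtimes\cM_0^{-1}$ has nonzero compactly supported
cohomology on the stabilizer. By base change, it is a constructible subset
defined over $\Fq$. If $x$ is a closed point of $E$, then the $!$-pushforward
of $\cM\boxtimes\cM_0^{-1}$ along the orbit map of $x$ is a biequivariant
complex over a finite field, with nonzero stalk at $x$. So $x$ lies in a
relevant orbit. By constructibility, all of $E$ lies in the union of the
relevant orbits. Hence Theorems \ref{t:1}--\ref{t:3} hold over $k$, with the
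factor $\LocSys(\Spec\Fq)$ omitted.

\section{Recollections on sheaves and algebraic groups}\label{s:recollections}

\subsection{Exactness properties}\label{ss:artin}
Let $\varphi$ be a morphism of separated schemes of finite type over a finite
or algebraically closed field. If $\varphi$ is affine, then $\varphi_!$
preserves $\pD^{\ge0}$; this is Artin's theorem \cite[4.1.1, 4.1.2]{BBD}. If
$\varphi$ is an affine immersion, then $\varphi_!$ and $\varphi_*$ are t-exact
\cite[4.1.3]{BBD}. If $\varphi$ is smooth of relative dimension $d$, then
$\varphi^*[d]$ is t-exact \cite[4.2.4]{BBD}.

\subsection{Multiplicative local systems}\label{ss:lang}
A rank one local system $\cL$ on an algebraic group is \emph{multiplicative}
if its pullback under the group law is isomorphic to $\cL\boxtimes\cL$. Let
$H$ be a connected commutative algebraic group over $\Fq$, and let $\chi$ be a
character of $H(\Fq)$. The Lang isogeny and $\chi$ define a multiplicative
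local system on $H$ whose trace function on $H(\Fqn)$ is the composite of
$\chi$ with the norm \cite[Sommes trig., \S1]{Del}.

Over an algebraically closed field, a multiplicative local system has nonzero
compactly supported cohomology if and only if it is trivial on the identity
component. Indeed, on a connected group $H$, base change gives
$\cL\otimes H^i_c(H,\cL)\cong\Ql\otimes H^i_c(H,\cL)$ as local systems on $H$.

\subsection{Twisted equivariant derived categories}\label{ss:twisted}
Let $\bA$ act on $\bX$ through the Lang isogeny $\bA\to\bA$. The kernel $A$
acts trivially, so the equivariant derived category splits into summands
indexed by the characters of $A$. The category $\sWd$ is the summand
corresponding to $\cM_0$, as in \cite[\S2]{LY}. The forgetful functor to
complexes on $\bX$ is t-exact and conservative, and it commutes with pullback
and pushforward along equivariant maps. Since $\bA$ is connected, it
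identifies the perverse heart with $\sWg$. Theorems \ref{t:1}--\ref{t:3}
concern only perverse sheaves on $\bX$, so their statements do not depend on
this model of the derived category.

\subsection{Unipotent groups}\label{ss:unipotent}
Let $N'\subset N$ be smooth connected unipotent groups over a perfect field.
Then $N/N'$ is an affine space \cite[\S14.2]{Spr}. The map $N\to N/N'$ has a
section, because $N'$ is an iterated extension of additive groups and $N/N'$
is affine. We apply this to prounipotent groups through their
finite-dimensional quotients.

\begin{thebibliography}{AFMO}

\bibitem[AB]{AB} S.~Arkhipov and R.~Bezrukavnikov, \emph{Perverse sheaves on
affine flags and Langlands dual group}, Israel J. Math. \textbf{170} (2009),
135--183.

\bibitem[AFMO]{AFMO} J.~D. Adler, J.~Fintzen, M.~Mishra and K.~Ohara,
\emph{Structure of Hecke algebras arising from types}, arXiv:2408.07801.

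\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BK]{BK} C.~J. Bushnell and P.~C. Kutzko, \emph{Smooth representations
of reductive $p$-adic groups: structure theory via types}, Proc. London Math.
Soc. \textbf{77} (1998), 582--634.

\bibitem[Blo]{Blo} C.~Blondel, \emph{Crit\`ere d'injectivit\'e pour
l'application de Jacquet}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{325}
(1997), 1149--1152.

\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps
local, I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[BZ]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced
representations of reductive $p$-adic groups, I}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{10} (1977), 441--472.

\bibitem[CE]{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra},
Princeton University Press, 1956.

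\bibitem[Dat]{Dat} J.-F. Dat, \emph{Finitude pour les repr\'esentations lisses
de groupes $p$-adiques}, J. Inst. Math. Jussieu \textbf{8} (2009), 261--333.

\bibitem[Del]{Del} P.~Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$),
Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem[DLYZ]{DLYZ} G.~Dhillon, Y.~W. Li, Z.~Yun and X.~Zhu, \emph{Endoscopy
for metaplectic affine Hecke categories}, arXiv:2507.16667.

\bibitem[How]{How} R.~Howe, \emph{On the principal series of $\mathrm{GL}_n$
over $p$-adic fields}, Trans. Amer. Math. Soc. \textbf{177} (1973), 275--286.

\bibitem[KS]{KS} M.~Kamgarpour and T.~Schedler, \emph{Geometrization of
principal series representations of reductive groups}, Ann. Inst. Fourier
\textbf{65} (2015), 2273--2330. Section numbers refer to arXiv:1011.4529.

\bibitem[KY]{KY} J.-L. Kim and J.-K. Yu, \emph{Construction of tame types},
arXiv:1612.04204.

\bibitem[Li]{Li} Y.~W. Li, \emph{Endoscopy for affine Hecke categories},
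arXiv:2010.14629.

\bibitem[LY]{LY} G.~Lusztig and Z.~Yun, \emph{Endoscopy for Hecke categories,
character sheaves and representations}, Forum Math. Pi \textbf{8} (2020), e12;
revised version, arXiv:1904.01176.

\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined
minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.

\bibitem[Nie]{Nie} S.~Nie, \emph{Hecke algebras of types}, arXiv:2612.44420.

\bibitem[Ric]{Ric} G.~Ricci, \emph{Formal degree of principal series of
quasi-split groups}, arXiv:2604.14823.

\bibitem[Roc]{Roc} A.~Roche, \emph{Types and Hecke algebras for principal
series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole
Norm. Sup. \textbf{31} (1998), 361--413.

\bibitem[Spr]{Spr} T.~A. Springer, \emph{Linear algebraic groups}, second
edition, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
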